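\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathsf H}
\newcommand{\Jet}{\mathcal J}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\llc}{\mathrel{\prec\mkern-5mu\prec}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CF}{CF}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Existence and non-existence of d\'ej\`a vu links}
\author{Claude}
\date{Autonomous unpublished manuscript}

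\begin{abstract}
Two disjoint Legendrians form a d\'ej\`a vu link if some positive isotopy,
but no embedded positive one, leads from the first to the second. We show that
every Legendrian isotopy class in a Liouville fillable contact manifold
contains infinitely many such links. Without fillability, d\'ej\`a vu links exist
in all orientable classes of all contact manifolds of a given dimension
if and only if this dimension is $3$ modulo~$4$. We also disprove Nemirovski's
conjecture relating d\'ej\`a vu links to d\'ej\`a vu moments in spacetimes.
\end{abstract}

\maketitle

\section{Introduction and overview}
Throughout the paper, $(Y,\xi=\ker\alpha)$ is a connected co-oriented contact
manifold of dimension $2n+1\ge 3$, not necessarily compact. Contact maps
preserve co-orientations. Legendrian submanifolds are closed and, unless we say
otherwise, connected. A Legendrian isotopy $\iota:\Lambda\times[0,1]\to Y$ is
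{\it positive\/} if $\alpha(\p\iota/\p t)>0$ and {\it embedded\/} if $\iota$ is
an embedding. By a {\it link\/} we mean an ordered pair of disjoint Legendrians.

\begin{df}[Nemirovski~\cite{Ne}]
A link $(\Lambda,\Lambda')$ is {\it d\'ej\`a vu\/} if there are positive
isotopies from $\Lambda$ to $\Lambda'$ and none of them is embedded.
\end{df}

Let $\Lambda^+$ be a small positive Reeb shift of $\Lambda$. Call
$(\Lambda,\Lambda')$ {\it primitive\/} if $\Lambda'$ is Legendrian isotopic to
$\Lambda^+$ in $Y-\Lambda$, and {\it formally primitive\/} if the two are formally
Legendrian isotopic there. The primitive links are exactly those
whose components are joined by an embedded positive isotopy, see \S\ref{Primitive}.
A formally primitive link is, in particular, smoothly isotopic to a primitive one.

Nemirovski found d\'ej\`a vu links in the class of the zero section of
$\Jet^1(N)$ and of $T^*N\times S^1$, and in the class of the fibre of $ST^*M$ when
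$M=\R^m$ or when this class contains a positive loop and $M$ is not a topological
sphere \cite[\S3]{Ne}. In $\Jet^1(S^n)$, $n\ge2$, he gave examples smoothly isotopic
to a primitive link. We consider the existence problem for an arbitrary class.

Say that $Y$ is {\it of Liouville type\/} if every compact subset of $Y$ has a
neighbourhood contactomorphic to an open subset of the boundary of a Liouville domain.
Besides closed Liouville fillable manifolds, this covers $ST^*M$ for every
manifold $M$ (double a compact piece of $M$) and hence all $1$-jet bundles
$\Jet^1(N)\subset ST^*(N\times\R)$.

\begin{mainthm}
\label{Exist}
Let $\Lambda\subset Y$ be a Legendrian and $U$ a neighbourhood of it.
There are infinitely many d\'ej\`a vu links $(\Lambda,\Lambda')$ with
$\Lambda'\subset U$, pairwise not Legendrian isotopic in $Y$, in each of the following cases:
\begin{itemize}
\item[(i)] $Y$ is arbitrary, $\Lambda$ is orientable, and either $n$ is odd or
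$[\Lambda]=0$ in $\HH_n(Y;\Q)$;
\item[(ii)] $Y$ is of Liouville type and $\Lambda$ is arbitrary.
\end{itemize}
In case {\rm(ii)} with $n\ge2$, these links can be chosen formally primitive.
\end{mainthm}

The last assertion is false for $n=1$ by \cite[Proposition 3.3]{Ne}.
Since the construction is local, one might expect d\'ej\`a vu links to exist
with no hypotheses at all. This is not so.

\begin{mainthm}
\label{NonExist}
For every even $n\ge2$, there is a contact manifold of dimension $2n+1$ with a
Legendrian isotopy class of spheres in which every link is primitive. For every
$n\ge 2$, there is such an example with non-orientable Legendrians in place of spheres.
\end{mainthm}

Thus every orientable class in every contact manifold of dimension $2n+1$
contains a d\'ej\`a vu link if and only if $n$ is odd, and orientability cannot be omitted.
The manifolds in Theorem~\ref{NonExist} are non-compact. We do not know whether a
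{\it closed\/} contact manifold can contain a class without d\'ej\`a vu links.

Part (i) of Theorem~\ref{Exist} is topological and is proved in \S\ref{Odd}.
Part (ii) is proved in \S\ref{Fillable}. The proof in \cite{Ne} for
$\Jet^1(N)$ uses finite bars in the barcode of a generating function. A general
Legendrian, for instance a loose one, has neither a suitable generating function
nor a Lagrangian filling. Our links, however, do have fillings, and we show that these
fillings are forced to be more and more complicated. The role of the finite bars is
played by Lagrangian intersection points whose action can be moved freely
(Lemma~\ref{Movable}). Theorem~\ref{NonExist} is deduced in \S\ref{Flexible} from
Murphy's $h$-principle~\cite{Mu}.

Two problems were left open in \cite{Ne}. Question 2.4 there, on monotone isotopies,
was answered by Allais and Arlove~\cite{AA}. The other concerns a globally
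hyperbolic spacetime. The light rays through an event $x$ form a Legendrian sphere
$\mathfrak S_x$, the {\it sky\/} of $x$, in the contact manifold of all light rays.
A {\it d\'ej\`a vu moment\/} on a future-directed timelike curve is a point
sharing a light ray with an earlier point of the curve. If
$(\mathfrak S_x,\mathfrak S_y)$ is a d\'ej\`a vu link, such moments occur on every
future-directed timelike curve from $x$ to~$y$. Conjecture~4.4 of \cite{Ne}
asserts the converse for causally related events with disjoint skies, provided that
the Cauchy surface is not homeomorphic to a sphere. In \S\ref{Lorentz} we show that
it fails for every Cauchy surface, and arbitrarily close to Minkowski spacetime.

\begin{mainthm}
\label{Conj}
Every connected manifold $M$ of dimension $m\ge2$ has a complete Riemannian metric $g$
such that the spacetime $(M\times\R,-g\oplus dt^2)$ contains events $x$, $y$ with the
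following properties:
\begin{itemize}
\item[(i)] future-directed timelike curves from $x$ to $y$ exist, and each of them has a d\'ej\`a vu moment;
\item[(ii)] the skies of $x$ and $y$ are disjoint and form a primitive link.
\end{itemize}
For $M=\R^m$, the metric can be taken Euclidean outside a fixed ball and
arbitrarily $C^\infty$-close to the Euclidean metric.
\end{mainthm}

\section{Legendrian links and their fillings}

\subsection{Primitive links and crossing numbers}
\label{Primitive}
Write $\Lambda\llc\Lambda'$ if a positive isotopy leads from $\Lambda$ to $\Lambda'$,
and $\Lambda\lle\Lambda'$ if an isotopy with $\alpha(\p\iota/\p t)\ge0$ does.
The latter relation is transitive. We need two known facts.
\begin{itemize}
\item If $\Lambda\cap\Lambda'=\varnothing$ and $\Lambda\lle\Lambda'$, then
$\Lambda\llc\Lambda'$ \cite[Lemma 2.2]{CN}.
\item There is an embedded positive isotopy from $\Lambda$ to $\Lambda'$ if and only if
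$(\Lambda,\Lambda')$ is a primitive link \cite[Lemma 2.11 and Corollary 2.13]{Ne}.
\end{itemize}
In particular, primitivity is preserved by contactomorphisms, and hence by Legendrian
isotopies of links. A link with $\Lambda\lle\Lambda'$ is either primitive or d\'ej\`a vu.

A {\it formal\/} Legendrian embedding is a smooth embedding together with a homotopy of its
differential, through injective bundle maps, to a map with Lagrangian image in~$\xi$.
Forgetting the homotopy is a Serre fibration \cite[\S1]{Mu}. The homotopy lifting
property gives the following lemma.

\begin{lem}
\label{Formal}
Suppose that a Legendrian isotopy in $Y$ is homotopic with fixed ends, through paths
of smooth embeddings, to a path of embeddings into $Y-\Lambda$. Then its ends are
formally Legendrian isotopic in $Y-\Lambda$.\qed
\end{lem}

The {\it crossing number\/} of a Legendrian isotopy from $\Lambda^+$ to
$\Lambda'\subset Y-\Lambda$ is the intersection number of the map
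$\Lambda\times[0,1]\to Y$ with $\Lambda$. It is an integer if $\Lambda$ is oriented,
and we take it modulo $2$ if $\Lambda$ is non-orientable. For a loop (preserving the
orientation, in the first case) it equals $T\cdot[\Lambda]$, where $T$ is the homology class
swept out by the loop. Crossing numbers modulo those of loops are a version of the
affine linking numbers of Chernov and Rudyak~\cite{CR}.

\begin{lem}
\label{Loops}
Under the assumptions of Theorem~{\rm\ref{Exist}(i)}, every orientation preserving
Legendrian loop based at $\Lambda^+$ has crossing number zero.
\end{lem}

\begin{proof}
This is clear if $[\Lambda]$ is rationally trivial, so let $n$ be odd.
The loop $\{\Lambda_t\}_{t\in S^1}$ defines a closed oriented submanifold
$\Sigma=\{(y,t)\mid y\in\Lambda_t\}$ of middle dimension in $Y\times S^1$. The Reeb field
is nowhere tangent to $\Sigma$, so $\Sigma\cdot\Sigma=0$. Over $\Q$ we have
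$[\Sigma]=T\times[\mathrm{pt}]\pm[\Lambda]\times[S^1]$. Both summands have square zero,
as they can be displaced along $S^1$ and along the Reeb field, respectively.
The intersection form is symmetric because $n+1$ is even.
Hence $0=\Sigma\cdot\Sigma=\pm2\,T\cdot[\Lambda]$.
\end{proof}

\subsection{Clasps}
\label{Clasps}
We use coordinates $(q,p,u)$ and the contact form $du-p\,dq$ on $\Jet^1(\R^n)$,
and write $q=(q_1,q')$.

\begin{lem}
\label{Chart}
Let $U$ be a neighbourhood of $\Lambda$ and $R\ge2$. There are a primitive link
$(\Lambda,\Lambda^0)$ in $U$ and a contact embedding into $U$ of a neighbourhood of the box
$$
V=\{|q|\le1,\ |p|\le R,\ |u|\le R\}\subset\Jet^1(\R^n)
$$
in which $\Lambda$ is given by $j^1(0)$ and $\Lambda^0$ by $j^1(q_1)$.
\end{lem}

\begin{proof}
Identify a neighbourhood of $\Lambda$ in $U$ with a neighbourhood of the zero section of
$\Jet^1(\Lambda)$ and choose local coordinates $q$ on $\Lambda$. After rescaling $(p,u)$,
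this chart contains the $n$-disc $\Delta=\{q=0,\,u=0,\,|p|\le R\}$. Take $\Lambda^+=j^1(\eps)$.
For small $\eps$, the discs
$$
D_s=j^1\bigl((1-s)\eps+sq_1\bigr)\cap\{|q|\le\eps\},\qquad s\in[0,1],
$$
lie in the chart and miss $\Lambda$. They are moved by the contact Hamiltonian $q_1-\eps$.
Cutting it off, we get a contact isotopy supported in $U-\Lambda$ which takes
$\Lambda^+$ to a Legendrian $\Lambda^0\supset D_1$. The disc $D_1$ meets $\Delta$ only at its
centre. Since $2n<\dim Y$, a generic Legendrian perturbation of $\Lambda^0$, fixed near this
point, removes all other intersections with $\Delta$. Then for small $\ell>0$, a neighbourhood of
$\{|q|\le\ell,\,|p|\le R,\,|u|\le\ell R\}$ meets the link only in the two required sheets.
It remains to apply the contactomorphism $(q,p,u)\mapsto(q/\ell,p,u/\ell)$.
\end{proof}

We may assume that $\alpha=du-p\,dq$ near $V$. Fix a function $b:\R^n\to[0,1]$ supported in
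$\{|q|<1\}$ such that $b=1$ on $\{|q|\le\frac12\}$ and $|db|\le3$. Put
$\underline h=q_1-b/4$. A function $h$ on the unit ball is {\it admissible\/} if
$h=q_1$ near the boundary, $j^1(h)\subset V$, and $h\ge\underline h$. Admissible functions form a
convex set. If $h:\R^n\to\R$ equals $q_1$ outside a compact set and $|dh|\le R$, then the
{\it rescaled\/} function $\ell h(q/\ell)$ is admissible for small $\ell>0$.

For admissible $h$, let $\Lambda_h$ be obtained from $\Lambda^0$ by replacing $j^1(q_1)$ with
$j^1(h)$. It misses $\Lambda$ if and only if zero is not a critical value of $h$.
If $\p h/\p q_1>0$ everywhere, linear interpolation with $q_1$ shows that
$(\Lambda,\Lambda_h)$ is primitive. This modification is analogous to the
stabilisation in~\cite{EES}, but here the two sheets belong to different components.
For a clasp move in higher dimensions and its effect on Legendrian contact homology, see~\cite{St}.

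\begin{lem}
\label{Degree}
Let $h$ be an admissible Morse function for which zero is not a critical value, and put
$$
d(h)=\sum_{dh(q)=0,\ h(q)<0}(-1)^{\ind q}.
$$
Then $\Lambda\llc\Lambda_h$, and some Legendrian isotopy from $\Lambda^+$ to $\Lambda_h$ has
crossing number $\pm d(h)$. If $d(h)=0$, the link $(\Lambda,\Lambda_h)$ is formally primitive.
\end{lem}

\begin{proof}
Since $\p\underline h/\p q_1>0$ and $\underline h\le h$, we have
$\Lambda\llc\Lambda_{\underline h}\lle\Lambda_h$. Hence $\Lambda\llc\Lambda_h$.

Join $\Lambda^+$ to $\Lambda^0$ in $Y-\Lambda$, and then $\Lambda^0$ to $\Lambda_h$ by linear
interpolation. The maps $(dq_1,q_1)$ and $(dh,h)$ from the unit ball to $\R^{n+1}-\{0\}$ agree
near the boundary and so define a map of $S^n$. Up to sign, its degree is the crossing
number. Counting preimages of the ray $\{p=0,\,u<0\}$ shows that the degree is $\pm d(h)$.

If it vanishes, then by Hopf's theorem $j^1(q_1)$ and $j^1(h)$ are homotopic through nowhere zero
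sections of $V$ over the unit ball, fixed near the boundary. This gives a smooth isotopy from
$\Lambda^0$ to $\Lambda_h$ in $Y-\Lambda$. The space of all sections is convex, so
Lemma~\ref{Formal} applies.
\end{proof}

\subsection{Fillings and Floer complexes}
\label{Fillings}
Let $SY=\R_+\times Y$ be the symplectisation, with Liouville form $\lambda=r\alpha$.
A {\it filling\/} of a possibly disconnected Legendrian $K$ is an exact Lagrangian submanifold
$L\subset SY$ such that, for some $r_0$, the set $L\cap\{r\le r_0\}$ is compact and $L$ agrees with
the cone $\R_+\times K$ in $\{r\ge r_0\}$. It need not be orientable, and a primitive of
$\lambda|_L$ may take different constant values on different ends.

Let $\mu(K)$ be the least number of critical points of a Morse function on a filling of $K$
which, outside a compact set, is positive and homogeneous of degree one in~$r$.
Put $\mu(K)=\infty$ if there are no fillings. Contactomorphisms lift to diffeomorphisms of $SY$
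that preserve $\lambda$ and commute with dilations. Hence $\mu$ is a Legendrian isotopy invariant.

A primitive link always has a filling. Indeed, in $\R_+\times\Jet^1(\Lambda)$ the link
$j^1(0)\cup j^1(\eps)$ is filled by the usual product of $\{p=0\}\subset T^*\Lambda$ with
a U-shaped curve in the $(r,u)$-plane whose ends are $u=0$ and $u=\eps$.

We recall the standard facts about exact Lagrangian Floer theory that we need
\cite{Fl,Se,GPS}. Let $L_0$, $L_1$ be exact Lagrangians in the completion of a Liouville
domain, with disjoint conical ends and with primitives $f_0$, $f_1$ of $\lambda$. Let $G$ be a compactly
supported Hamiltonian whose time-one chords from $L_0$ to $L_1$ are non-degenerate.
These chords generate an ungraded complex $\CF(G)$ over $\Z/2$. Its homology depends neither on $G$
nor on compactly supported Hamiltonian isotopies of $L_1$. The differential strictly decreases the
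action, and a constant chord at $x\in L_0\cap L_1$ has action $a(x)+G(x)$, where $a=f_1-f_0$.
A non-increasing homotopy of Hamiltonians defines a continuation quasi-isomorphism. The energy
of each solution counted by this map is at most the action of its input minus the action of its output.

\begin{lem}
\label{Movable}
Let $Y$ be of Liouville type and let $L_0$, $L_1$ be transverse fillings of disjoint Legendrians.
Suppose that $L_0\cap L_1=A\sqcup X$ and that $a$ is constant on $X$. Suppose that a compactly supported
Hamiltonian $G\ge0$ on $SY$ has the following properties:
\begin{itemize}
\item[1)] $G=0$ near $A$, and $G$ is a constant $\gamma>\max a-\min a$ near $X$;
\item[2)] all time-one chords of $G$ and of $-G$ from $L_0$ to $L_1$ are constant.
\end{itemize}
Then every image of $L_1$ under a compactly supported Hamiltonian isotopy that is transverse to $L_0$
meets $L_0$ in at least $|X|$ points.
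\end{lem}

\begin{proof}
All the data, including the isotopy, project to a compact subset of $Y$. So we may transplant them
to the completion of a Liouville domain, and it suffices to show that the homology of $\CF(G)$
has dimension at least $|X|$.

Both $\CF(G)$ and $\CF(-G)$ are generated by $A\sqcup X$. The points of $X$ have larger action than
those of $A$ in the first complex and smaller action in the second. Hence
$\langle A\rangle\subset\CF(G)$ and $\langle X\rangle\subset\CF(-G)$ are subcomplexes. Consider the composition
$$
\langle A\rangle\longrightarrow\CF(G)\longrightarrow\CF(-G)\longrightarrow\CF(-G)/\langle X\rangle,
$$
where the middle arrow is the continuation map for a non-increasing homotopy through multiples of $G$.
A solution with input $x\in A$ and output $y\in A$ satisfies $a(y)\le a(x)$. In the case of equality it
has zero energy and is the constant solution at $x=y$. This constant solution exists and is regular,
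because $G$ vanishes near the transverse intersection point $x$. So the composition is triangular in the
basis $A$, with ones on the diagonal, and is an isomorphism of complexes.

It follows that $\langle A\rangle$ is a retract of $\CF(G)$, so that
$\CF(G)\cong\langle A\rangle\oplus\CF(G)/\langle A\rangle$ as complexes. The second summand has $|X|$
generators, all of the same action. Its differential therefore vanishes.
\end{proof}

\section{Classes with and without d\'ej\`a vu links}

\subsection{D\'ej\`a vu links for topological reasons}
\label{Odd}

\begin{proof}[Proof of Theorem~{\rm\ref{Exist}(i)}]
For a link $(\Lambda,\Lambda')$, let $S(\Lambda')$ be the set of absolute values of the crossing
numbers of all Legendrian isotopies from $\Lambda^+$ to $\Lambda'$. Two isotopies that induce the same
orientation on $\Lambda'$ have the same crossing number by Lemma~\ref{Loops}. Hence $S(\Lambda')$ has at most
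two elements. A contactomorphism preserving $\Lambda$ takes $\Lambda^+$ to a Legendrian isotopic to
$\Lambda^+$ in $Y-\Lambda$. So $S(\Lambda')$ depends only on the Legendrian isotopy class of the link.

Given $k\ge1$, modify the function $q_1$ on $\R^n$ by creating $k$ pairs of critical points of indices
$0$ and $1$ with positive critical values, and then lower the $k$ minima below zero. Apply Lemma~\ref{Chart}
with $R$ large and rescale. This gives an admissible Morse function $h$ with $d(h)=k$. By Lemma~\ref{Degree},
$\Lambda\llc\Lambda_h$ and $k\in S(\Lambda_h)$. As $k$ varies, we obtain infinitely many isotopy classes of
links, and at most one of them is primitive.
\end{proof}

\subsection{D\'ej\`a vu links in manifolds of Liouville type}
\label{Fillable}
Circles are orientable, so for $n=1$ part (ii) of Theorem~\ref{Exist} follows from part (i).
Assume from now on that $n\ge2$ and that $Y$ is of Liouville type.

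Let $\eta$ be a smooth non-decreasing function on $[0,\infty)$ with $\eta(s)=s$ near zero and $\eta(s)=1$ for $s\ge1$.
Consider the two functions
$$
w_\pm(q)=q_1\eta(|q|^2)+\eps_0\, b(q)\,(\pm q_2^2+q_3^2+\dots+q_n^2).
$$
They equal $q_1$ outside the unit ball, and for small $\eps_0>0$ we have $\p w_\pm/\p q_1>0$ for all $q\ne0$.
Apply Lemma~\ref{Chart} with $R>\max(2,\sup|dw_\pm|)$. The chart and $\Lambda^0$ are now fixed.

Given $k\ge1$, choose distinct points $z_1,\dots,z_{2k}$ in $\{q_1=0,\,|q|<\frac14\}$. Let $h_0$ be obtained from $q_1$ by
inserting small rescaled copies of $w_+$ at $k$ of these points and of $w_-$ at the others.
Put $\chi(q)=b(2q)$ and
$$
h_t=h_0+t\chi q_1 .
$$
These functions are admissible for small $|t|$. Near $z_j$, in coordinates centred at this point,
\begin{equation}
\label{Fold}
h_t=\kappa q_1|q|^2+tq_1+Q_j(q'),
\end{equation}
where $\kappa>0$ and $Q_j$ is a non-degenerate quadratic form. Half of the forms $Q_j$ have index $0$ and half have index~$1$.

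We have $\p h_0/\p q_1>0$ except at the points $z_j$. So for small $|t|$ the critical points of $h_t$ are close to
these points, where by \eqref{Fold} they are given by
\begin{equation}
\label{Crit}
q'=0,\qquad 3\kappa q_1^2+t=0.
\end{equation}
For $t>0$ we have $\p h_t/\p q_1>0$ everywhere, and $(\Lambda,\Lambda_{h_t})$ is primitive. For $t<0$ there are
two non-degenerate critical points near each $z_j$, with critical values $-2\kappa q_1^3\ne0$. The one with negative value has
the same index as $Q_j$. Hence $d(h_t)=0$. For small $\delta>0$ put
$$
K_k=(\Lambda,\Lambda_{h_{-\delta}}).
$$
The isotopy class of this link does not depend on $\delta$. By Lemma~\ref{Degree}, it is formally primitive and
$\Lambda\llc\Lambda_{h_{-\delta}}$. We will show that $\mu(K_k)$ is finite and tends to infinity with~$k$.

Let $\tau:\R_+\to[-1,1]$ be a smooth function with $|r\tau'(r)|\le6$, and put $F(q,r)=r\,h_{\delta\tau(r)}(q)$.
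In the cone over $\Lambda_{h_0}$, replace the part over $V$ by
$$
\{\,p=r^{-1}\p_qF,\ \ u=\p_rF\,\}.
$$
The result is an exact Lagrangian cylinder $Z_\tau\subset SY$. On it, $\lambda$ has the primitive
\begin{equation}
\label{Prim}
r\p_rF-F=\delta r^2\tau'(r)\chi q_1,
\end{equation}
extended by zero. Where $\tau$ is constant, $Z_\tau$ is the cone over $\Lambda_{h_{\delta\tau}}$. The projection of
$Z_\tau$ to $Y$ is $O(\delta)$-close to $\Lambda_{h_0}$, uniformly in $\tau$. The (transverse) intersections of $Z_\tau$ with
the cone over $\Lambda$ are the (non-degenerate) critical points of~$F$.

Fix a smooth function $\sigma$ with $-3\le\sigma'\le0$, equal to $1$ for $r\le1$ and to $-1$ for $r\ge2$,
and such that $\sigma'(r_*)<0$ at its zero $r_*$.

\begin{lem}
\label{Neutral}
For small $\delta$, the cylinder $Z_\sigma$ meets the cone over $\Lambda$ transversally in exactly $2k$ points,
and the primitive \eqref{Prim} vanishes at these points.
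\end{lem}

\begin{proof}
At a critical point of $F$, equations \eqref{Crit} hold near some $z_j$ with $t=\delta\sigma(r)$. Therefore
$$
0=\p_rF=\kappa q_1^3+\delta(\sigma+r\sigma')q_1=q_1(\delta r\sigma'-2\kappa q_1^2).
$$
Since $\sigma'\le0$, this forces $q_1=0$, and then $r=r_*$. So the critical points are the points $(z_j,r_*)$, and
\eqref{Prim} vanishes there. The Hessian of $F$ at such a point is the direct sum of the Hessian of $r_*Q_j$ and of
$\delta r_*\sigma'(r_*)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the variables $(q_1,r)$.
It is non-degenerate.
\end{proof}

\begin{prop}
\label{Finite}
The link $K_k$ has a filling, i.e.\ $\mu(K_k)<\infty$.
\end{prop}

\begin{proof}
Take a filling of the primitive link $\Lambda\cup\Lambda_{h_\delta}$. Contracting it by a dilation, we may assume that it is
conical for $r\ge\frac12$ and that the values of a primitive of $\lambda$ on its two ends differ by as little as we wish.
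Replace the second end by $Z_\sigma$. By Lemma~\ref{Neutral}, we get an exact Lagrangian immersion with ends over $K_k$
and with $2k$ transverse double points. At each of them, the jump of the primitive between the two sheets equals that small difference.

These jumps can be given arbitrary sufficiently small values. To do so, add to $F$ small multiples of bump functions equal to $1$ near
the individual points $(z_j,r_*)$. This neither creates double points nor moves the sheets near the existing ones.

Lagrangian surgery \cite{Po} replaces the two sheets in a small ball around a double point by an embedded handle
$S^n\times[0,1]$. As $n\ge2$, the form $\lambda$ is exact on the handle. A primitive on the handle matches the given primitive
at both of its ends precisely when the jump has one particular value. Up to sign, this value is the integral of $\lambda$ over a loop running
along the handle and back through the double point, so it tends to zero as the handle shrinks. Choosing small handles and adjusting
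the jumps accordingly, we obtain an embedded exact Lagrangian.
\end{proof}

\begin{prop}
\label{Large}
There is a constant $C$ such that $\mu(K_k)\ge 2k-C$ for all~$k$.
\end{prop}

\begin{proof}
Choose a compactly supported function $H$ on $Y$ such that $H=q_1$ near $V$ and zero is a regular value of
$H|_{\Lambda\cup\Lambda^0}$. The function $rH$ has no critical points on the cone over $\Lambda\cup\Lambda^0$. Fix a Morse function
$E$ on this cone, equal to $r$ for $r\le1$ and to $rH$ for $r\ge2$, and let $C$ be the number of its critical points.
None of these choices depends on~$k$.

\smallskip\noindent
{\it Step 1: shifting the link.}
Let $\psi_s$ be the contact flow of $H$. Near $V$ and for small $|s|$, it takes $j^1(h)$ to $j^1(h+sq_1)$.
Write $\Lambda^*=\Lambda_{h_0}$. The obvious diffeomorphism $\Lambda^*\to\Lambda^0$, which keeps $q$ fixed in the chart, preserves $H$.
For small $\eps>0$ the following holds:
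\begin{itemize}
\item[a)] $\psi_s(\Lambda)\cap\Lambda=\psi_s(\Lambda^*)\cap\Lambda^*=\varnothing$ for $0<|s|\le\eps$;
\item[b)] if $|s|,|t|\le\eps$, then $\psi_s(\Lambda_{h_t})$ meets $\Lambda$ only when $s+t=0$.
\end{itemize}
For (a), note that in a standard neighbourhood of either Legendrian its image under $\psi_s$ is the $1$-jet of $sH+O(s^2)$,
and zero is a regular value of $H$ on it. For (b), note that $\Lambda^*$ meets $\Lambda$ only at the points $z_j$,
near which $\psi_s(\Lambda_{h_t})=j^1(h_{s+t})$.

Put $c=\eps/2$ and
$$
K=\Lambda\cup\psi_{-c}(\Lambda^*),\qquad K'=\psi_c(\Lambda)\cup\Lambda_{h_{-\delta}}.
$$
By (b), $K$ is Legendrian isotopic to $K_k$. By (a) and (b), $\psi_s(K)$ misses $K$ for $0<s<c$, and the only components of
$K$ and $\psi_c(K)$ that meet are $\Lambda$ and $\Lambda^*$. We take $\delta\ll c$. In particular, all the cylinders $Z_\tau$
miss the cones over $\psi_c(\Lambda)$ and $\psi_{-c}(\Lambda^*)$.

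We claim that for $0<s_0<c$ the link $\psi_{s_0}(K)$ is Legendrian isotopic to $K'$ in $Y-K$. Consider the links
$\psi_s(\Lambda)\cup\psi_{s-c}(\Lambda_{h_t})$, where $(s,t)$ moves along straight segments from $(s_0,0)$ to $(c-\delta,0)$ and then to
$(c,-\delta)$. On the first segment these are the links $\psi_s(K)$. On the second, $(s-c)+t=-\delta$, so the second component
misses $\Lambda$ by (b). All other pairs of components stay disjoint because the link is $O(\delta)$-close to $\psi_c(K)$. This proves the claim.

\smallskip\noindent
{\it Step 2: fillings with few intersections.}
Let $L$ be a filling of $K$ with a Morse function realising $\mu(K)$. The lift of $\psi_c$ to $SY$ preserves $rH$.
So the cone over $K$ can be identified with the cone over $\Lambda\cup\Lambda^0$ compatibly with dilations and with the function $rH$.
Far out on the ends of $L$, interpolate from the given Morse function to a large multiple of the radial function of the latter cone,
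keeping the radial derivative positive. Then divide by this multiple and continue by a dilated copy of $E$. We get a Morse
function on $L$ with $\mu(K)+C$ critical points, equal to $rH$ outside a compact set.

Extend it to a Hamiltonian on $SY$, supported over a compact subset of $Y$, which vanishes for small $r$ and equals $rH$ for large $r$.
For small $s>0$, its time-$s$ flow takes $L$ to a filling $L'$ of $\psi_s(K)$. The ends of $L$ and $L'$ are disjoint by Step 1.
Elsewhere $L$ and $L'$ meet transversally, in one point near each critical point.

By the claim in Step 1, some compactly supported contactomorphism fixes $K$ and takes $\psi_s(K)$ to $K'$. Its lift takes $L$ and $L'$
to transverse fillings $L_0$ of $K$ and $L_1$ of $K'$ with
\begin{equation}
\label{Few}
|L_0\cap L_1|=\mu(K_k)+C.
\end{equation}
After a dilation, we may assume that both are conical for $r\ge\frac12$.

\smallskip\noindent
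{\it Step 3: movable intersection points.}
For $\rho\ge4$, let $\tau_\rho(r)=-\sigma(r)$ for $r\le\rho$ and $\tau_\rho(r)=\sigma(r/\rho)$ for $r\ge\rho$.
This function equals $-1$ outside $[1,2\rho]$ and $1$ on $[2,\rho]$. Let $L^\rho$ be obtained from $L_1$ by replacing its end over
$\Lambda_{h_{-\delta}}$ with $Z_{\tau_\rho}$. Interpolating linearly between $-1$ and $\tau_\rho$, we move through embedded Lagrangians and
change $F$ only on a compact set. Hence $L^\rho$ is the image of $L_1$ under a compactly supported Hamiltonian isotopy.

The part of $L^\rho$ in $\{r\le4\}$ does not depend on $\rho$, and $L^\rho$ misses $L_0$ in $\{2\le r\le\rho\}$. Make $L^\rho$ transverse to $L_0$
in $\{r<3\}$ by a small Hamiltonian perturbation, compactly supported there and independent of $\rho$. Then $L_0\cap L^\rho=A\sqcup X_\rho$,
where $A\subset\{r<3\}$ and $X_\rho$ is the dilation by $\rho$ of the set $X_1$ of the $2k$ points from Lemma~\ref{Neutral}.
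Normalise the primitives independently of $\rho$ in $\{r\le4\}$. Then $A$ and $a|_A$ do not depend on $\rho$. By Lemma~\ref{Neutral},
$a|_{X_\rho}$ is a constant that does not depend on $\rho$ either.

Let $G_1\ge0$ be compactly supported in $\{1<r<2\}$ and equal to a constant $\gamma_1>0$ near $X_1$. The part of the cone over $K$ lying in
the support of $dG_1$ is compact and misses both $Z_\sigma$ and the cone over $\psi_c(\Lambda)$. After multiplying $G_1$ by a small constant,
there are therefore no non-constant time-one chords of $\pm G_1$ between these Lagrangians. The flow of
$$
G(r,y)=\rho\,G_1(r/\rho,y)
$$
is conjugate to that of $G_1$ by a dilation. So all time-one chords of $\pm G$ from $L_0$ to $L^\rho$ are constant.
Moreover, $G=0$ near $A$ and $G=\rho\gamma_1$ near $X_\rho$. For large $\rho$, Lemma~\ref{Movable} applies to $L_0$ and $L^\rho$ and gives
$|L_0\cap L_1|\ge2k$. Together with \eqref{Few}, this proves the proposition.
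\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Exist}(ii)}]
By Propositions \ref{Finite} and~\ref{Large}, the links $K_k$ represent infinitely many Legendrian isotopy classes. At most one of these
classes is primitive. The links lie in $U$, are formally primitive, and their components are joined by positive isotopies.
\end{proof}

\subsection{Classes without d\'ej\`a vu links}
\label{Flexible}
Call $Y$ {\it overtwisted at infinity\/} if the complement of every compact set contains an overtwisted disc.

\begin{lem}
\label{Flex}
Let $Y$ be simply connected and overtwisted at infinity, and let $n\ge2$. If a Legendrian isotopy from $\Lambda^+$ to
$\Lambda'\subset Y-\Lambda$ has crossing number zero, then $(\Lambda,\Lambda')$ is primitive.
\end{lem}

\begin{proof}
By general position, $Y-\Lambda$ is simply connected and the pair $(Y,Y-\Lambda)$ is $n$-connected. By the Hurewicz and Thom isomorphisms,
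$\pi_{n+1}(Y,Y-\Lambda)$ is $\Z$ for orientable $\Lambda$ and $\Z/2$ otherwise. The only obstruction to homotoping the map
$\Lambda\times[0,1]\to Y$ into $Y-\Lambda$, relative to the boundary, lies in the top cohomology group with these coefficients.
It is the crossing number, so such a homotopy exists.

To pass from maps to embeddings, we use a theorem of Hatcher and Quinn \cite{HQ} in the form given in \cite[Theorem E, $r=1$]{GK}.
It says that for a closed manifold $P$ and a closed submanifold $Q$ of a manifold $N$ with $\dim N\ge4$, the square
$$
\begin{array}{ccc}
\Emb(P,N-Q)&\longrightarrow&\Emb(P,N)\\
\downarrow&&\downarrow\\
\Map(P,N-Q)&\longrightarrow&\Map(P,N)
\end{array}
$$
is $(2\dim N-2\dim P-\dim Q-3)$-cartesian. For $N=Y$ and $P=Q=\Lambda$ this number is $n-1\ge1$. Thus the map from
$\Emb(\Lambda,Y-\Lambda)$ to the homotopy pull-back of the other three spaces is bijective on $\pi_0$ and surjective on $\pi_1$.
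Our isotopy and the homotopy found above define a path in the pull-back, and this path can be deformed with fixed ends into
$\Emb(\Lambda,Y-\Lambda)$. Projecting the deformation to $\Emb(\Lambda,Y)$ and applying Lemma~\ref{Formal}, we see that
$(\Lambda,\Lambda')$ is formally primitive.

A Legendrian with overtwisted complement is loose, by \cite[Theorem 1.1]{CMP} and \cite[Theorem 1.1]{MNPS}. So $\Lambda^+$ and $\Lambda'$ are
loose in $Y-\Lambda$. Formally isotopic loose Legendrians of dimension at least two are Legendrian isotopic \cite[Theorem 1.2]{Mu}.
Applying this in $Y-\Lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{NonExist}}]
Regard $ST^*S^{n+1}$ as the set of orthonormal pairs $(x,v)$ in $\R^{n+2}$. It is simply connected. Let $\{\Phi_t\}_{t\in[0,1]}$ be the contact
isotopy given by the geodesic flow for time $\pi$, followed by the rotation through the angle $\pi$ in the plane of the first two basis vectors
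$e_0$, $e_1$. Then $\Phi_1$ is the involution induced by the matrix $\mathrm{diag}(1,1,-1,\dots,-1)$. It maps the fibre $\Lambda_0$ over $e_0$ to itself
with degree $(-1)^n$.

The first part of the loop $\Phi_t(\Lambda_0)$ crosses a generic fibre exactly once, and the second part misses it. So the class $T$ swept out by the
loop satisfies $T\cdot[\Lambda_0]=1$ modulo~$2$. For even $n$, the loop preserves the orientation and $T\cdot[\Lambda_0]=\pm1$ in $\Z$.
For the first assertion of the theorem we take $\Lambda=\Lambda_0$.

For the second, take a Darboux ball $O$ centred on $\Lambda_0$ with $O\cap\Phi_1(O)=\varnothing$. The product of the Klein bottle and $T^{n-2}$ has trivial
complexified tangent bundle. By the $h$-principle for Legendrian immersions \cite{EM} and general position, it has a Legendrian embedding into $O-\Lambda_0$.
Form its Legendrian connected sum \cite{EES} with $\Lambda_0$ inside $O$, and make the $\Phi_1$-symmetric modification inside $\Phi_1(O)$.
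The resulting Legendrian $\Lambda$ is non-orientable and $\Phi_1$-invariant. Modulo $2$, it differs from $\Lambda_0$ by the boundary of a chain
$\zeta+\Phi_1\zeta$, where $\zeta$ lies in $O$. This chain is $\Phi_1$-invariant, so it sweeps out a homology between the cycles swept out by
$\Lambda$ and by $\Lambda_0$. Hence the class $T$ of the loop $\Phi_t(\Lambda)$ satisfies $T\cdot[\Lambda]=1$ modulo~$2$.

In both cases, moving the base point to $\Lambda^+$ gives a loop whose crossing number generates the relevant group, $\Z$ or $\Z/2$. Since $n+1<2n+1$,
the loop misses some Darboux ball. Let $Y$ be the contact connected sum of $ST^*S^{n+1}$, in this ball, with an infinite chain of overtwisted
spheres. Then $Y$ is simply connected and overtwisted at infinity, and it contains $\Lambda$ and the loop.

Let $\Lambda'\subset Y-\Lambda$ be Legendrian isotopic to $\Lambda$. Preceding an isotopy from $\Lambda^+$ to $\Lambda'$ by a suitable power of the loop,
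we can make its crossing number zero. So $(\Lambda,\Lambda')$ is primitive by Lemma~\ref{Flex}. Every link with components in the class of $\Lambda$ is
contactomorphic to a link of this form.
\end{proof}

\begin{rem}[Formally primitive links]
The last paragraph of the proof of Lemma~\ref{Flex} shows that, for $n\ge2$, formally primitive links are primitive in every manifold that is overtwisted
at infinity. So the last assertion of Theorem~\ref{Exist} does not extend to case~(i).
\end{rem}

\section{Lorentz geometry}
\label{Lorentz}

\subsection{A weak lens}
\label{Lens}
If $g$ is a complete Riemannian metric on $M$, the spacetime $(M\times\R,-g\oplus dt^2)$ is globally hyperbolic with Cauchy surface $M$. The skies of two distinct
events $(z,t)$ and $(\tilde z,\tilde t)$ meet exactly when a geodesic of length $|t-\tilde t|$ joins $z$ to $\tilde z$. A future-directed timelike curve induces
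a positive isotopy of skies, see \cite[\S4]{Ne}.

Write points of $\R^m$ as $z=(z',z_m)$. Fix an even smooth function $w(z')$ supported in $\{|z'|<\frac12\}$ such that $|z'|^2+w(z')$ attains its maximum over
$\{|z'|\le\frac12\}$ at exactly two points, both interior and non-degenerate. For large $D$, place a source at $s=(0,-D)$ and an observer at $o=(0,D)$.

Put $\theta_0(z)=|z-s|$. As $D\to\infty$, the function $\theta_0-D$ tends to $z_m$ in $C^\infty_{\mathrm{loc}}$. Let $\theta_1$ solve
$$
|\nabla\theta_1|=1,\qquad \p\theta_1/\p z_m>0,\qquad \theta_1(z',0)=\theta_0(z',0)+w(z')/D.
$$
Its characteristics are straight lines, and they differ from the rays through $s$ by a small perturbation supported in $\{|z'|<\frac12\}$ on the plane $z_m=0$.
So for large $D$ the solution is smooth on the slab $\{|z_m|\le1\}$. There $\theta_1-\theta_0$ is supported in $\{|z'|<1\}$ and tends to zero in $C^\infty$.

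Let $\beta(z_m)$ be a cut-off function equal to $0$ for $z_m\le-\frac23$ and to $1$ for $z_m\ge-\frac13$. Put $\theta=\theta_0+\beta\cdot(\theta_1-\theta_0)$ on $\{z_m\le0\}$. Let
$\nu=|\nabla\theta|$ on $\{-1\le z_m\le0\}$ and $\nu=1$ elsewhere, and define
$$
g=\nu^2|dz|^2 .
$$
The function $\nu-1$ is smooth, is supported in $\{|z|<2\}$, and tends to zero in $C^\infty$ as $D\to\infty$.

\begin{lem}
\label{Geodesics}
For large $D$, the metric $g$ has the following properties.
\begin{itemize}
\item[1)] No geodesic passes twice through the same point, and geodesics joining points of the segment $[s,o]$ are shorter than $4D$.
\item[2)] There is a maximal length $t_0$ of a geodesic from $s$ to $o$. Near $o$ there are smooth functions $T_\pm$ such that $T_\pm(z)$ is the length of a geodesic
from $s$ to $z$, $T_\pm(o)=t_0$, and $\nabla T_+(o)$, $\nabla T_-(o)$ are distinct unit vectors.
\end{itemize}
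\end{lem}

\begin{proof}
The Euclidean curvature of a geodesic is uniformly small and vanishes outside the ball $\{|z|\le2\}$. So a geodesic crosses this ball at most once, along an
almost straight segment, and its direction changes by less than $\pi/4$ in total. Since $\nu$ is close to $1$, this proves~(1).

The $g$-gradient of $\theta$ has unit length, so its integral curves are geodesics. Hence the geodesics leaving $s$ upwards follow $\nabla\theta$ until they reach the plane $z_m=0$.
Exactly one of them reaches $(z',0)$, with length $\theta_1(z',0)$ and velocity $\nabla\theta_1(z',0)$, and it continues as a straight line. The other geodesics from $s$ never reach this plane.
It follows that, for $z_m>0$, the geodesics from $s$ to $z$ correspond to the critical points of the Fermat function
$$
f_z(v)=\theta_1(v,0)+|z-(v,0)|,\qquad v\in\R^{m-1},
$$
and their lengths are its critical values.

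The function $f_o(v)=2\sqrt{D^2+|v|^2}+w(v)/D$ is even and has no critical points with $|v|\ge\frac12$. Moreover, $D(f_o-2D)$ tends to $|v|^2+w(v)$ in $C^\infty_{\mathrm{loc}}$.
So for large $D$ the largest critical value $t_0$ of $f_o$ is attained at two non-degenerate maxima $\pm v_0\ne0$. They persist for $z$ near $o$, and we let $T_\pm(z)$ be the corresponding
critical values. Then $\nabla T_\pm(o)$ is the unit vector pointing from $(\pm v_0,0)$ to~$o$. This proves~(2).
\end{proof}

\subsection{D\'ej\`a vu moments without d\'ej\`a vu links}
Two sheets of the light cone of $(s,0)$ cross at the event $(o,t_0)$. An observer cannot arrive just after this event without meeting one of them.

\begin{proof}[Proof of Theorem~{\rm\ref{Conj}}]
First let $M=\R^m$, with the metric $g$ from \S\ref{Lens}. Put $T=\max(T_+,T_-)$. The average of two distinct unit vectors has length $\omega<1$, so
$$
T(z)\ge\tfrac12\bigl(T_+(z)+T_-(z)\bigr)\ge t_0-\omega|z-o|-O(|z-o|^2).
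$$
Hence there are small $\ell>\eps>0$ such that $T>t_0+\eps-\ell$ on the ball $\{|z-o|\le\ell\}$, and $t_0+\eps<4D$. We take
$$
x=(s,0),\qquad y=(o,t_0+\eps).
$$

(i) A light ray leads from $x$ to $(o,t_0)$ and a timelike segment leads from there to $y$. So there is a future-directed timelike curve from $x$ to $y$. Let $(z(t),t)$ be any such curve.
Its speed is less than $1$, so $z(t)$ lies in the above ball for $t_0+\eps-\ell\le t\le t_0+\eps$. The continuous function $t-T(z(t))$ is negative at the left end of this
interval and equals $\eps$ at the right end. Where it vanishes, $t$ is the length of a geodesic from $s$ to $z(t)$. This point of the curve shares a light ray with $x$ and is a d\'ej\`a vu moment.

(ii) Move $y$ along the line $\{o\}\times\R$ to $(o,4D)$, and then move $x$ along $[s,o]\times\{0\}$ to $(o,0)$. The two skies stay disjoint, during the first motion by the maximality of $t_0$ and during the second
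by Lemma~\ref{Geodesics}(1). So $(\mathfrak S_x,\mathfrak S_y)$ is Legendrian isotopic to $(\mathfrak S_{(o,0)},\mathfrak S_{(o,4D)})$. The skies $\mathfrak S_{(o,t)}$, $0\le t\le4D$, form a positive isotopy, which is
therefore immersed. They are pairwise disjoint by Lemma~\ref{Geodesics}(1), so the isotopy is embedded. Hence the link is primitive.

Finally, the argument involves only geodesics of length at most $4D$ starting on $[s,o]$, and these stay in the ball $\{|z|\le6D\}$. For an arbitrary $M$, embed the ball $\{|z|\le7D\}$ into $M$ and extend $g$ to a complete metric.
The proof then applies without change.
\end{proof}

\end{document}
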